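\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{Rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{\Large\bf A Short Proof of the Freidlin-Wentzell Type Large Deviation Principle for Multi-Scale Locally Monotone SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{145mm}
{\bf Abstract.} Hong, Li and Liu established the large deviation principle for the slow component of two-time-scale SPDEs with locally monotone coefficients, on Gelfand triples that need not be compact. We give a short proof of their two theorems under the same hypotheses. The fast equation is run along one deterministic skeleton path, where it obeys a law of large numbers. A single stopped energy inequality then yields both conditions of the weak convergence criterion. The proof needs no time discretization, no estimate on time increments, no moment bound for the controlled system and no Skorokhod representation.

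\vspace{3mm}
{\bf Keywords:} SPDE; Multi-scale; Large deviation principle; Local monotonicity; Weak convergence method.
\end{minipage}
\end{center}

\section{Introduction}

A large deviation principle (LDP) identifies the exponential rate at which the probabilities of rare events vanish. For dynamical systems with small noise the theory goes back to Freidlin and Wentzell \cite{FW}. In infinite dimensions the usual tool is now the weak convergence method of Budhiraja, Dupuis and Ellis \cite{BD,DE}, which reduces the LDP to a limit theorem for controlled equations. It was applied to monotone SPDEs by Liu \cite{L} and to hydrodynamical models by Chueshov and Millet \cite{CM}, among many others.

This paper concerns the slow-fast system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&dX^{\epsilon,\alpha}_t=\big[A(X^{\epsilon,\alpha}_t)+F_1(X^{\epsilon,\alpha}_t,Y^{\epsilon,\alpha}_t)\big]dt+\sqrt{\epsilon}\,G_1(X^{\epsilon,\alpha}_t)dW_t,\\
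&dY^{\epsilon,\alpha}_t=\frac1\alpha F_2(X^{\epsilon,\alpha}_t,Y^{\epsilon,\alpha}_t)dt+\frac1{\sqrt\alpha}G_2dW_t,\\
&X^{\epsilon,\alpha}_0=x,\quad Y^{\epsilon,\alpha}_0=y,
\end{aligned}\right.
\end{equation}
where $\alpha=\alpha(\epsilon)$ and $\alpha/\epsilon\to0$. Semilinear systems of this kind were studied in \cite{WRD,HSS,SWXY}. Hong, Li and Liu \cite{HLL} proved the LDP for locally monotone $A$, which includes quasilinear equations, without assuming any compact embedding. Later Hong, Liu and Yang \cite{HLY} treated fully local monotone drifts and multiplicative fast noise, assuming compact embeddings.

Both \cite{HLL} and \cite{HLY} rely on Khasminskii's time discretization \cite{K}, which freezes the random slow component on short intervals. In \cite{HLL} this calls for moment bounds for the controlled system and for estimates on the time increments of the controlled and skeleton solutions. The averaging error and the control term are then estimated interval by interval, and compactness of the level sets is proved by a second discretization argument.

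Our aim is to prove the theorems of \cite{HLL} without these steps. The argument rests on three observations.
\begin{enumerate}
\item We fix a \emph{deterministic} control $\phi$ and feed its skeleton path, unfrozen, into the fast equation. The resulting process satisfies a law of large numbers, for which continuity of the path is enough. Its distance from the true fast component is absorbed by Gronwall's lemma.
\item The averaging error and the control error then form one forcing term. Up to a small remainder, this term is finite-dimensional and has a small primitive, so one integration by parts disposes of it.
\item The resulting estimate holds whenever the random control falls in a weak neighbourhood of $\phi$. This already implies that the skeleton map is continuous, and a finite covering handles arbitrary random controls.
\end{enumerate}

Several ingredients have earlier sources. Evaluating the oscillating term along the averaged path is classical when the fast motion does not depend on the slow one \cite[Chapter 7]{FW}. The comparison of two fast motions by dissipativity is also used in \cite{LRSX,HLL}. For single-scale skeleton equations without compact embedding, finite-rank approximation is used by Theewis and Veraar \cite{TV}, and projection followed by integration by parts by Li, Shang and Wang \cite{LSW}; here this device serves for the averaging error as well. Localizing near one control and covering the level set follows Azencott \cite{Az}. Comparing the controlled solution with the skeleton of the same random control is due to Matoussi, Sabbagh and Zhang \cite{MSZ}. Our contribution is the combination of these ideas into one estimate for the coupled system, Theorem \ref{local}.

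Section 2 contains the hypotheses, the general results that we quote and the main theorems. Section 3 gives two examples. Section 4 deals with the frozen, skeleton and controlled equations, and Section 5 proves the main theorems.

\section{Main Results}

\subsection{Mathematical framework}

Let $U,H_1,H_2$ be separable Hilbert spaces and let $V_i\subset H_i\subset V_i^*$, $i=1,2$, be Gelfand triples. Thus $V_i$ is a reflexive Banach space, continuously and densely embedded in $H_i$, and it is automatically separable. We write $|\cdot|$ for the norm of each of $U$, $H_i$ and the Hilbert-Schmidt spaces $L_2(U,H_i)$. Inner products and dualities are both denoted by $\la\cdot,\cdot\ra$, and $\gamma'=\gamma/(\gamma-1)$.

Fix $T>0$ and $(x,y)\in H_1\times H_2$. Let $W$ be a $U$-cylindrical Wiener process on a stochastic basis $(\Omega,\mathscr F,(\mathscr F_t),\Prob)$. Its paths lie in $C([0,T];U_1)$, where $U\subset U_1$ is a Hilbert-Schmidt embedding. The coefficients are $G_2\in L_2(U,H_2)$ and measurable maps
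\[
A:V_1\to V_1^*,\quad F_1:H_1\times H_2\to H_1,\quad G_1:V_1\to L_2(U,H_1),\quad F_2:H_1\times V_2\to V_2^*.
\]
The following hypotheses are those of \cite{HLL}.

\begin{hypothesis}\label{h1}
There are $\gamma_1>1$, $\beta_1\ge0$ and $\theta_1,K,C>0$ such that the following hold for $u,v,w\in V_1$.
\begin{enumerate}
\item[{\bf(A1)}] The function $\lambda\mapsto\la A(u+\lambda v),w\ra$ is continuous on $\mathbb R$.
\item[{\bf(A2)}] For a measurable $\rho$ with $0\le\rho(v)\le C(1+\|v\|_{V_1}^{\gamma_1})(1+|v|^{\beta_1})$,
\begin{equation}\label{A2}
2\la A(u)-A(v),u-v\ra+|G_1(u)-G_1(v)|^2\le-\theta_1\|u-v\|_{V_1}^{\gamma_1}+(K+\rho(v))|u-v|^2 .
\end{equation}
In addition, $F_1$ is Lipschitz on $H_1\times H_2$ and $|G_1(u)-G_1(v)|\le C|u-v|$. (Hence $G_1$ extends to a Lipschitz map on $H_1$.)
\item[{\bf(A3)}] $\|A(u)\|_{V_1^*}^{\gamma_1'}\le C(1+\|u\|_{V_1}^{\gamma_1})(1+|u|^{\beta_1})$.
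\end{enumerate}
\end{hypothesis}

\begin{hypothesis}\label{h2}
There are $\gamma_2>1$, $\beta_2\ge0$ and $\kappa,\theta_2,C>0$ such that the following hold for $u,u'\in H_1$ and $v,v',w\in V_2$.
\begin{enumerate}
\item[{\bf(H1)}] The function $\lambda\mapsto\la F_2(u+\lambda u',v+\lambda v'),w\ra$ is continuous on $\mathbb R$.
\item[{\bf(H2)}] $2\la F_2(u,v)-F_2(u,v'),v-v'\ra\le-\kappa|v-v'|^2$, and\\ $\la F_2(u,v)-F_2(u',v),w\ra\le C|u-u'|\,|w|$.
\item[{\bf(H3)}] $\la F_2(u,v),v\ra\le C|v|^2-\theta_2\|v\|_{V_2}^{\gamma_2}+C(1+|u|^2)$.
\item[{\bf(H4)}] $\|F_2(u,v)\|_{V_2^*}^{\gamma_2'}\le C(1+\|v\|_{V_2}^{\gamma_2})(1+|v|^{\beta_2})+C|u|^2$.
\end{enumerate}
\end{hypothesis}

Solutions are understood in the variational sense \cite{LR}. In particular, each component is adapted, has paths in $C([0,T];H_i)\cap L^{\gamma_i}([0,T];V_i)$, and satisfies its integral equation in $V_i^*$. As in \cite{HLL}, the theorems below are assertions about the unique strong solution of \eqref{sys}, so its existence belongs to the setting; see \cite{LRSX} for the Galerkin construction. We take no estimate on this solution from either paper.

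Besides the Girsanov and Yamada-Watanabe theorems, we quote three general results. In the first two, $V\subset H\subset V^*$ is one of our triples and $\gamma>1$.

\begin{lemma}[{\cite[Theorem 1.1]{LR}}]\label{wp}
Let $B\in L_2(U,H)$, and let $a:[0,T]\times V\to V^*$ be measurable and hemicontinuous in its second variable. Suppose that, for some $c,C>0$, $\beta\ge0$ and $R(v)=C(1+\|v\|_V^\gamma)(1+|v|^\beta)$,
\begin{gather*}
\la a(t,u)-a(t,v),u-v\ra\le R(v)|u-v|^2,\qquad \|a(t,v)\|_{V^*}^{\gamma'}\le R(v),\\
\la a(t,v),v\ra\le C(1+|v|^2)-c\|v\|_V^\gamma .
\end{gather*}
Then $dv_t=a(t,v_t)dt+B\,dW_t$ has a unique solution for each $v_0\in H$, and $\E\sup_{t\le T}|v_t|^2<\infty$. The solution is a Markov process if $a$ does not depend on $t$.
\end{lemma}

\begin{lemma}[It\^o's formula, {\cite[Theorem 2.1]{GS}}]\label{ito}
Let $v$ be a continuous adapted $H$-valued process with $dv=(a_1+a_2)dt+\sigma dW$, where $a_1,a_2,\sigma$ are progressively measurable. Suppose that almost surely $v\in L^\gamma([0,T];V)$, $a_1\in L^{\gamma'}([0,T];V^*)$, $a_2\in L^2([0,T];H)$ and $\sigma\in L^2([0,T];L_2(U,H))$. Then
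\[
d|v|^2=\big(2\la a_1+a_2,v\ra+|\sigma|^2\big)dt+2\la v,\sigma dW\ra .
\]
\end{lemma}

A family $\{X^\epsilon\}$ in a Polish space $E$ satisfies the LDP with good rate function $I:E\to[0,\infty]$ if the level sets of $I$ are compact and, for every Borel set $B$,
\[
-\inf_{B^\circ}I\le\liminf_{\epsilon\to0}\epsilon\log\Prob(X^\epsilon\in B)\le\limsup_{\epsilon\to0}\epsilon\log\Prob(X^\epsilon\in B)\le-\inf_{\overline B}I .
\]
Let $S_M=\{\phi\in L^2([0,T];U):\int_0^T|\phi_s|^2ds\le M\}$. We give it the weak topology, in which it is compact and metrizable. Let $\mathcal A_M$ be the set of predictable processes with paths in $S_M$ almost surely.

\begin{lemma}[{\cite[Theorem 4.4]{BD}, \cite[Theorem 1.2.3]{DE}}]\label{bd}
Let $\mathcal G^\epsilon:C([0,T];U_1)\to E$, $\epsilon\ge0$, be measurable maps such that, for every $M<\infty$:
\begin{enumerate}
\item[(i)] if $\phi^\epsilon\in\mathcal A_M$ converge in distribution to $\phi$ in $S_M$, then $\mathcal G^\epsilon(W+\epsilon^{-1/2}\int_0^\cdot\phi^\epsilon_sds)$ converges in distribution to $\mathcal G^0(\int_0^\cdot\phi_sds)$;
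\item[(ii)] the set $\{\mathcal G^0(\int_0^\cdot\phi_sds):\phi\in S_M\}$ is compact in $E$.
\end{enumerate}
Then $\{\mathcal G^\epsilon(W)\}$ satisfies the LDP with the good rate function
\[
I(f)=\inf\Big\{\frac12\int_0^T|\phi_s|^2ds:\ f=\mathcal G^0\Big(\int_0^\cdot\phi_sds\Big)\Big\}.
\]
\end{lemma}

\subsection{Main results}

For $u\in H_1$, let $\mu^u$ be the invariant measure of the frozen equation \eqref{frozen} below. For a Lipschitz map $h$ from $H_1\times H_2$ to $\mathbb R$ or to $H_1$, put
\[
\bar h(u)=\int_{H_2}h(u,z)\,\mu^u(dz).
\]
The skeleton equation with control $\phi\in L^2([0,T];U)$ is
\begin{equation}\label{skel}
\frac{d\bar X^\phi_t}{dt}=A(\bar X^\phi_t)+\bar F_1(\bar X^\phi_t)+G_1(\bar X^\phi_t)\phi_t,\qquad\bar X^\phi_0=x .
\end{equation}
Lemmas \ref{erg} and \ref{skelwp} show that these objects are well defined. Set, with $\inf\emptyset=\infty$,
\begin{equation}\label{rate}
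I(f)=\inf\Big\{\frac12\int_0^T|\phi_s|^2ds:\ \phi\in L^2([0,T];U),\ \bar X^\phi=f\Big\}.
\end{equation}

\begin{theorem}[{\cite[Theorem 2.1]{HLL}}]\label{t1}
Under Hypotheses \ref{h1} and \ref{h2}, if $\alpha(\epsilon)/\epsilon\to0$ as $\epsilon\to0$, then $\{X^{\epsilon,\alpha}\}$ satisfies the LDP on $C([0,T];H_1)\cap L^{\gamma_1}([0,T];V_1)$ with the good rate function \eqref{rate}.
\end{theorem}

For singular equations, inequality \eqref{A2} is replaced by the following condition. The Lipschitz assumptions on $F_1$ and $G_1$ stay in force, as they do in the proof and the examples of \cite{HLL}.
\begin{enumerate}
\item[{\bf(A4)}] Inequality \eqref{A2} holds without the term $-\theta_1\|u-v\|_{V_1}^{\gamma_1}$, and
\[
2\la A(u),u\ra+|G_1(u)|^2\le-\theta_1\|u\|_{V_1}^{\gamma_1}+K(1+|u|^2).
\]
\end{enumerate}

\begin{theorem}[{\cite[Theorem 2.2]{HLL}}]\label{t2}
If {\bf(A4)} is assumed in place of \eqref{A2} in Theorem \ref{t1}, then $\{X^{\epsilon,\alpha}\}$ satisfies the LDP on $C([0,T];H_1)$ with the good rate function \eqref{rate}.
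\end{theorem}

\begin{Rem}\rm
We prove the two theorems together. Put $\theta=\theta_1$ in the first case and $\theta=0$ in the second. In both cases there is $c>0$ with
\begin{align}
2\la A(u)-A(v),u-v\ra&\le-\theta\|u-v\|_{V_1}^{\gamma_1}+(K+\rho(v))|u-v|^2,\label{mon}\\
2\la A(u),u\ra&\le-c\|u\|_{V_1}^{\gamma_1}+C(1+|u|^2).\label{coer}
\end{align}
In the first case \eqref{coer} follows from \eqref{A2} with $v=0$ and Young's inequality. We write $E$ for the path space of the theorem under consideration and $d$ for the metric given by its norm. The letter $C$ stands for nonrandom constants whose value may vary.
\end{Rem}

\section{Examples}

The hypotheses being unchanged, so is the range of applications; see \cite[Section 3]{HLL}. We recall two models. In both, $\Lambda$ is an open set, $V_2=W_0^{1,2}(\Lambda)$, $H_2=L^2(\Lambda)$ and $F_2(u,v)=\Delta v-v+B(u)$ with $B:H_1\to H_2$ Lipschitz. Then Hypothesis \ref{h2} holds. The maps $F_1$ and $G_1$ are arbitrary Lipschitz maps.

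\subsection{Stochastic $p$-Laplace equation}
Let $\Lambda\subset\mathbb R^d$ be bounded and $p>\max\{1,2d/(d+2)\}$. Take $V_1=W_0^{1,p}(\Lambda)$, $H_1=L^2(\Lambda)$ and $A(u)=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. With $\gamma_1=p$ and $\rho=0$, Theorem \ref{t1} applies if $p\ge2$ and Theorem \ref{t2} applies if $p<2$.

\subsection{Stochastic 2D Navier-Stokes equation}
Let $\Lambda\subset\mathbb R^2$ be possibly unbounded. Let $V_1$ and $H_1$ be the closures of the divergence-free test fields in $W^{1,2}$ and $L^2$, and let $A(u)=\Delta u-(u\cdot\nabla)u\in V_1^*$. Ladyzhenskaya's inequality gives Hypothesis \ref{h1} with $\gamma_1=\beta_1=2$ and $\rho(v)=C\|v\|_{V_1}^2$, so Theorem \ref{t1} applies.

\section{Frozen equation and stochastic control problem}

\subsection{Frozen and skeleton equation}

All our information on the fast equation comes from one pathwise inequality.

\begin{lemma}\label{comp}
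Let $u,u'$ be continuous adapted $H_1$-valued processes, and let $g$ be predictable with paths in $L^2([0,T];U)$. Suppose that, on a subinterval of $[0,T]$,
\[
dY=\frac1\alpha F_2(u,Y)dt+\frac1{\sqrt\alpha}G_2(dW+g\,dt),\qquad dY'=\frac1\alpha F_2(u',Y')dt+\frac1{\sqrt\alpha}G_2dW .
\]
Then, almost surely and for almost every $t$ in that interval,
\begin{equation}\label{diss}
\alpha\frac d{dt}|Y-Y'|^2\le-\frac\kappa2|Y-Y'|^2+C|u-u'|^2+C\alpha|g|^2,
\end{equation}
where $C$ depends only on $G_2$ and the constants in {\bf(H2)}.
\end{lemma}

\begin{proof}
The noise cancels in $Y-Y'$. By Lemma \ref{ito} and {\bf(H2)}, the left side of \eqref{diss} is at most $-\kappa|Y-Y'|^2+C(|u-u'|+\sqrt\alpha\,|g|)\,|Y-Y'|$. Apply Young's inequality.
\end{proof}

For fixed $u\in H_1$, Lemma \ref{wp} shows that the frozen equation
\begin{equation}\label{frozen}
dY_t=F_2(u,Y_t)dt+G_2dW_t,\qquad t\ge0,
\end{equation}
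defines a Markov process. Let $p^u_t(z,\cdot)$ be its transition probabilities. Let $\mathcal P_2$ be the space of probability measures on $H_2$ with finite second moment, which is complete for the quadratic Wasserstein distance $\W$.

\begin{lemma}\label{erg}
Equation \eqref{frozen} has a unique invariant probability measure $\mu^u$. It belongs to $\mathcal P_2$, and
\begin{equation}\label{mix}
\W(p^u_t(z,\cdot),\mu^u)\le e^{-\kappa t/4}\,\W(\delta_z,\mu^u),\qquad\W(\mu^u,\mu^v)\le C|u-v| .
\end{equation}
Consequently $\bar h$ is Lipschitz whenever $h$ is.
\end{lemma}

\begin{proof}
Drive two solutions by the same noise. Then \eqref{diss} with $\alpha=1$ and $g=0$ gives
\begin{equation}\label{coup}
\W\big(p^u_t(z,\cdot),p^v_t(z',\cdot)\big)^2\le e^{-\kappa t/2}|z-z'|^2+C|u-v|^2 .
\end{equation}
Take $u=v$ and integrate over a coupling of the initial laws. Since $p^u_t(0,\cdot)\in\mathcal P_2$, we see that $\nu\mapsto\nu p^u_t$ maps $\mathcal P_2$ into itself and contracts $\W$ by the factor $e^{-\kappa t/4}$. These contractions, for $t>0$, commute, so they share their unique fixed point $\mu^u$. This proves the first bound in \eqref{mix}. As $p^u_t(z,\cdot)\to\mu^u$ for every $z$, there is no other invariant probability measure. Letting $t\to\infty$ in \eqref{coup} proves the second bound. Finally, $|\bar h(u)-\bar h(v)|\le\operatorname{Lip}(h)\,(|u-v|+\W(\mu^u,\mu^v))$.
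\end{proof}

The next lemma follows from the usual truncation and Minty argument, which we include for completeness.

\begin{lemma}\label{skelwp}
For every $\phi\in L^2([0,T];U)$, equation \eqref{skel} has a unique solution in $C([0,T];H_1)\cap L^{\gamma_1}([0,T];V_1)$.
\end{lemma}

\begin{proof}
Since $\bar F_1$ and $G_1$ are Lipschitz, Lemma \ref{wp} provides a solution $u^n$ for the bounded control $\phi^n=\phi\mathbf 1_{\{|\phi|\le n\}}$. By \eqref{coer},
\[
\frac d{dt}|u^n|^2+c\|u^n\|_{V_1}^{\gamma_1}\le C(1+|\phi|)(1+|u^n|^2).
\]
So $(u^n)$ is bounded in $C([0,T];H_1)\cap L^{\gamma_1}([0,T];V_1)$. Hence $\rho(u^n)$ is bounded in $L^1([0,T])$ and $A(u^n)$ is bounded in $L^{\gamma_1'}([0,T];V_1^*)$. By \eqref{mon},
\[
\frac d{dt}|u^n-u^k|^2\le C\big(1+\rho(u^k)+|\phi|\big)|u^n-u^k|^2+C|\phi^n-\phi^k| .
\]
Gronwall's lemma shows that $u^n$ converges in $C([0,T];H_1)$ to some $u$. The same inequality without its last term proves uniqueness.

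Along a subsequence, $u^n\rightharpoonup u$ in $L^{\gamma_1}([0,T];V_1)$ and $A(u^n)\rightharpoonup a$ in the dual space. Then $du/dt=a+\bar F_1(u)+G_1(u)\phi$. Comparing the energy identities for $u^n$ and $u$ gives $\int_0^T\la A(u^n),u^n\ra dt\to\int_0^T\la a,u\ra dt$. Let $w\in L^\infty([0,T];V_1)$ and $0<\lambda\le1$. Apply \eqref{mon} to $u^n$ and $u-\lambda w$, integrate, let $n\to\infty$ and divide by $\lambda$:
\[
2\int_0^T\la a-A(u-\lambda w),w\ra dt\le\lambda\int_0^T\big(K+\rho(u-\lambda w)\big)|w|^2dt\le C\lambda .
\]
By {\bf(A1)}, {\bf(A3)} and dominated convergence, $\int_0^T\la a-A(u),w\ra dt\le0$. Since $w$ is arbitrary, $a=A(u)$.
\end{proof}

\subsection{Stochastic control problem}

The Yamada-Watanabe theorem \cite{RSZ} gives a measurable map $\mathcal G^\epsilon:C([0,T];U_1)\to E$ that sends any driving Wiener process to the slow component of the corresponding solution of \eqref{sys}. Let $\phi^\epsilon\in\mathcal A_M$. By Girsanov's theorem, $W+\epsilon^{-1/2}\int_0^\cdot\phi^\epsilon_sds$ is a Wiener process under a measure equivalent to $\Prob$. Therefore
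\[
X^{\epsilon,\phi^\epsilon}:=\mathcal G^\epsilon\Big(W+\frac1{\sqrt\epsilon}\int_0^\cdot\phi^\epsilon_sds\Big)
\]
is, under $\Prob$, the first component of a solution of
\begin{equation}\label{ctrl}
\left\{\begin{aligned}
&dX_t=\big[A(X_t)+F_1(X_t,Y_t)+G_1(X_t)\phi^\epsilon_t\big]dt+\sqrt\epsilon\,G_1(X_t)dW_t,&&X_0=x,\\
&dY_t=\frac1\alpha F_2(X_t,Y_t)dt+\frac1{\sqrt\alpha}G_2\Big(dW_t+\frac1{\sqrt\epsilon}\phi^\epsilon_tdt\Big),&&Y_0=y.
\end{aligned}\right.
\end{equation}

\section{Proof of main results}

\subsection{The construction of an auxiliary process}

Given a \emph{deterministic} path $u\in C([0,T];H_1)$, Lemma \ref{wp} provides a solution of
\begin{equation}\label{aux}
d\widehat Y_t=\frac1\alpha F_2(u_t,\widehat Y_t)dt+\frac1{\sqrt\alpha}G_2dW_t,\qquad\widehat Y_0=y .
\end{equation}
It obeys the following law of large numbers.

\begin{lemma}\label{lln}
For every Lipschitz function $h:H_1\times H_2\to\mathbb R$,
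\[
\lim_{\alpha\to0}\E\sup_{t\le T}\Big|\int_0^t\big[h(u_s,\widehat Y_s)-\bar h(u_s)\big]ds\Big|^2=0 .
\]
\end{lemma}

\begin{proof}
For $s<t$ and $v\in H_1$, let $\zeta$ solve the equation in \eqref{aux} on $[s,T]$ with $u$ replaced by the constant $v$ and with $\zeta_s=0$. Then $\zeta_t$ is independent of $\mathscr F_s$ and, by Brownian scaling, has law $p^v_{(t-s)/\alpha}(0,\cdot)$. By \eqref{diss},
\begin{equation}\label{track}
|\widehat Y_t-\zeta_t|^2\le e^{-\frac{\kappa(t-s)}{2\alpha}}|\widehat Y_s|^2+\frac C\alpha\int_s^te^{-\frac{\kappa(t-r)}{2\alpha}}|u_r-v|^2dr .
\end{equation}
The choice $s=0$, $v=0$ and \eqref{mix} give $\sup_{\alpha,t}\E|\widehat Y_t|^2<\infty$. So $\xi_t:=h(u_t,\widehat Y_t)-\bar h(u_t)$ is bounded in $L^2(\Omega)$, uniformly in $\alpha$ and $t$.

Now fix $s<t$ and choose $v=u_t$. Since $u$ is continuous, \eqref{track} shows that $\E|\widehat Y_t-\zeta_t|^2\to0$ as $\alpha\to0$. By independence and \eqref{mix},
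\[
\big\|\E[\xi_t\mid\mathscr F_s]\big\|_{L^2(\Omega)}\le\operatorname{Lip}(h)\Big(\|\widehat Y_t-\zeta_t\|_{L^2(\Omega)}+\W\big(p^{v}_{(t-s)/\alpha}(0,\cdot),\mu^{v}\big)\Big)\longrightarrow0 .
\]
Thus $\E[\xi_s\xi_t]\to0$. By dominated convergence, $J_t:=\int_0^t\xi_sds$ satisfies $\E J_t^2\to0$ for each $t$. Since $J_t^2=2\int_0^tJ_s\xi_sds$, dominated convergence also gives
\[
\E\sup_{t\le T}J_t^2\le C\int_0^T(\E J_s^2)^{1/2}ds\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Weak convergence}

The following estimate is the core of the proof.

\begin{theorem}\label{local}
For every deterministic $\phi\in S_M$ and every $\delta>0$, there is an open neighbourhood $O$ of $\phi$ in $S_M$ such that, for every family $\{\phi^\epsilon\}\subset\mathcal A_M$,
\[
\lim_{\epsilon\to0}\Prob\big(\phi^\epsilon\in O,\ d(X^{\epsilon,\phi^\epsilon},\bar X^\phi)>\delta\big)=0 .
\]
\end{theorem}

\begin{proof}
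Put $u=\bar X^\phi$. Let $(X,Y)$ solve \eqref{ctrl}, let $\widehat Y$ solve \eqref{aux}, and set
\[
Z=X-u,\qquad\tau=T\wedge\inf\{t:|Z_t|\ge1\},\qquad m_t=\sqrt\epsilon\int_0^{t\wedge\tau}G_1(X_s)dW_s .
\]
For $t\le\tau$ we have $Z_t=\int_0^tb_sds+m_t$, where
\begin{align*}
b&=\big[A(X)-A(u)\big]+\big[F_1(X,Y)-F_1(u,\widehat Y)\big]+\big[G_1(X)-G_1(u)\big]\phi^\epsilon+f,\\
f&=\big[F_1(u,\widehat Y)-\bar F_1(u)\big]+G_1(u)(\phi^\epsilon-\phi).
\end{align*}
Below, $C$ may depend on $M$ and $\phi$, but not on $\epsilon\le1$, on the family $\{\phi^\epsilon\}$ or on the integer $n$ of Step 2. The symbol $o(1)$ denotes random variables, not depending on $t$, that tend to $0$ in probability as $\epsilon\to0$ with $n$ fixed.

\medskip
\textbf{Step 1: bounds up to time $\tau$.} On $[0,\tau]$ we have $|X|+|G_1(X)|\le C$. By Doob's inequality,
\begin{equation}\label{mart}
\sup_{t\le T}\Big(|m_t|+\Big|\int_0^t\la X,dm\ra\Big|+\Big|\int_0^t\la Z,dm\ra\Big|\Big)=o(1).
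\end{equation}
Integrating \eqref{diss} for $Y$ and $\widehat Y$, with $g=\epsilon^{-1/2}\phi^\epsilon$, gives
\begin{equation}\label{fast}
\int_0^t|Y-\widehat Y|^2ds\le C\int_0^t|Z|^2ds+C\frac\alpha\epsilon,\qquad t\le T .
\end{equation}
Lemma \ref{lln} with $h(v,z)=|z|$ gives $\int_0^T|\widehat Y|ds\le C+o(1)$. By \eqref{fast}, also $\int_0^\tau|Y|ds\le C+o(1)$. It\^o's formula for $|X|^2$, together with \eqref{coer} and \eqref{mart}, now yields
\[
c\int_0^\tau\|X\|_{V_1}^{\gamma_1}ds\le C+C\int_0^\tau(|Y|+|\phi^\epsilon|)ds+o(1)\le C+o(1).
\]
From {\bf(A3)} and the linear growth of $F_1$, $\bar F_1$ and $G_1$ we conclude that
\begin{equation}\label{drift}
\int_0^\tau\big(\|b\|_{V_1^*}+|f|\big)ds\le C+o(1).
\end{equation}

\textbf{Step 2: the forcing term $f$.} Choose an orthonormal basis $(e_i)$ of $H_1$ contained in $V_1$. Let $P_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$, let $Q_n=\mathrm{Id}-P_n$, and put $r_t=\int_0^tP_nf_sds\in V_1$. Inserting $Z=\int_0^\cdot b\,ds+m$ and using Fubini's theorem, we obtain for $t\le\tau$
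\begin{equation}\label{parts}
\int_0^t\la f,Z\ra ds=\int_0^t\la Q_nf,Z\ra ds+\int_0^t\la P_nf,m\ra ds+\int_0^t\la b_s,r_t-r_s\ra ds .
\end{equation}

Apply Lemma \ref{lln} to $h_n(v,z)=|Q_n(F_1(v,z)-\bar F_1(v))|$, and the Cauchy-Schwarz inequality to the control term. This gives $\int_0^T|Q_nf|ds\le\eta_n+o(1)$, where
\[
\eta_n=\int_0^T\bar h_n(u_s)ds+2\sqrt M\Big(\int_0^T|Q_nG_1(u_s)|^2ds\Big)^{1/2}.
\]
These numbers are deterministic, and $\eta_n\to0$ by dominated convergence.

Next apply Lemma \ref{lln} to $h=\la F_1,e_i\ra$ for $i\le n$. This gives $\sup_{t\le T}\|r_t\|_{V_1}\le q_n(\phi^\epsilon)+o(1)$, where
\[
q_n(\psi)=\sup_{t\le T}\Big\|\int_0^tP_nG_1(u_s)(\psi_s-\phi_s)ds\Big\|_{V_1},\qquad\psi\in S_M .
\]
By the Arzel\`a-Ascoli theorem, $\psi\mapsto\int_0^\cdot P_nG_1(u_s)\psi_sds$ is a compact linear map from $L^2([0,T];U)$ to $C([0,T];P_nH_1)$. Hence $q_n$ is bounded and continuous on $S_M$, and $q_n(\phi)=0$.

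Since $|Z|\le1$ on $[0,\tau]$, the first term on the right of \eqref{parts} is at most $\eta_n+o(1)$ in absolute value. The second is $o(1)$ by \eqref{mart} and \eqref{drift}. The third is at most $2\sup_t\|r_t\|_{V_1}\int_0^\tau\|b\|_{V_1^*}ds$ in absolute value. By \eqref{drift}, therefore,
\begin{equation}\label{force}
\sup_{t\le\tau}\Big|\int_0^t\la f,Z\ra ds\Big|\le\eta_n+Cq_n(\phi^\epsilon)+o(1).
\end{equation}

\textbf{Step 3: the energy inequality.} Put $D_t=|Z_t|^2+\theta\int_0^t\|Z\|_{V_1}^{\gamma_1}ds$. It\^o's formula, \eqref{mon}, \eqref{mart} and the Lipschitz bounds give, for $t\le\tau$,
\[
D_t\le C\int_0^t\big(1+\rho(u)+|\phi^\epsilon|\big)|Z|^2ds+\int_0^t|Y-\widehat Y|^2ds+2\int_0^t\la f,Z\ra ds+o(1).
\]
Insert \eqref{fast} and \eqref{force}, and recall that $\alpha/\epsilon\to0$. Since $\int_0^T(1+\rho(u)+|\phi^\epsilon|)ds\le C$, Gronwall's lemma yields
\begin{equation}\label{key}
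\sup_{t\le\tau}D_t\le C_0\eta_n+C_0q_n(\phi^\epsilon)+o(1),
\end{equation}
with $C_0$ independent of $n$, $\epsilon$ and $\{\phi^\epsilon\}$.

Take $\delta'\in(0,1)$ so small that $\sup_{t\le T}D_t<\delta'$ implies $d(X,u)\le\delta$. Fix $n$ with $C_0\eta_n<\delta'/3$ and let
\[
O=\{\psi\in S_M:C_0q_n(\psi)<\delta'/3\}.
\]
If $\phi^\epsilon\in O$ and the last term of \eqref{key} is less than $\delta'/3$, then $\sup_{t\le\tau}D_t<\delta'$. In that case $|Z_\tau|<1$, which forces $\tau=T$, and so $d(X,u)\le\delta$. The probability that this last term is at least $\delta'/3$ tends to $0$, and the theorem follows.
\end{proof}

\subsection{Compactness}

No further estimate is needed for the level sets.

\begin{theorem}\label{cont}
The map $\phi\mapsto\bar X^\phi$ is continuous from $S_M$ to $E$. In particular, its range is compact. Moreover, if $O$ is associated with $\phi$ and $\delta$ as in Theorem \ref{local}, then
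\begin{equation}\label{osc}
d(\bar X^\psi,\bar X^\phi)\le\delta\qquad\text{for all }\psi\in O .
\end{equation}
\end{theorem}

\begin{proof}
Fix $\psi\in O$ and take $\phi^\epsilon=\psi$ for all $\epsilon$. Theorem \ref{local} at the point $\phi$ gives $\Prob(d(X^{\epsilon,\psi},\bar X^\phi)>\delta)\to0$. The same theorem at the point $\psi$, with arbitrarily small $\delta$, gives $X^{\epsilon,\psi}\to\bar X^\psi$ in probability. Together these imply \eqref{osc}, and hence continuity.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Define $\mathcal G^0(\int_0^\cdot\phi_sds)=\bar X^\phi$ for $\phi\in L^2([0,T];U)$, and $\mathcal G^0=0$ elsewhere. By Theorem \ref{cont}, this map is continuous on each of the compact sets $\{\int_0^\cdot\phi_sds:\phi\in S_M\}$. So it is measurable and satisfies condition (ii) of Lemma \ref{bd}.

For condition (i), let $\phi^\epsilon\in\mathcal A_M$ converge in distribution to $\phi$, and let $\delta>0$. Cover the compact space $S_M$ by finitely many neighbourhoods $O_1,\dots,O_k$ given by Theorem \ref{local}, around deterministic points $\psi^1,\dots,\psi^k$. By \eqref{osc},
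\[
\Prob\big(d(X^{\epsilon,\phi^\epsilon},\bar X^{\phi^\epsilon})>2\delta\big)\le\sum_{j=1}^k\Prob\big(\phi^\epsilon\in O_j,\ d(X^{\epsilon,\phi^\epsilon},\bar X^{\psi^j})>\delta\big)\longrightarrow0 .
\]
By Theorem \ref{cont} and the continuous mapping theorem, $\bar X^{\phi^\epsilon}\to\bar X^\phi$ in distribution. Hence $X^{\epsilon,\phi^\epsilon}\to\bar X^\phi$ in distribution, which is condition (i). Lemma \ref{bd} gives the LDP on $E$ with the good rate function \eqref{rate}.
\end{proof}

\end{document}
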